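\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Ces}{\mathcal{C}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{A Tauberian theorem for the greedy algorithm in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Ces\`aro quasi-greedy bases and de la Vall\'ee-Poussin quasi-greedy bases of Banach spaces are quasi-greedy. This answers both questions posed by Berasategui, Bern\'a, Dilworth and Kutzarova, who proved the result for democratic bases. The quasi-greedy constant of a $K$-Ces\`aro quasi-greedy basis is $O(K^3)$, and it can be of order $K^2$. More generally, we characterize the positive regular summability methods for which summability of the greedy sums forces their convergence. For every other such method, there is a counterexample among the Schauder bases of Hilbert space. In quasi-Banach spaces, Ces\`aro quasi-greediness turns out to be strictly stronger than quasi-greediness.
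\end{abstract}

\maketitle

\section{Introduction}

The \emph{Thresholding Greedy Algorithm} (TGA) of S. V. Konyagin and V. N. Temlyakov \cite{KT} approximates an element $x$ of a Banach space by the sum $G_mx$ of the $m$ terms of its basis expansion that have the largest coefficients. A basis is \emph{quasi-greedy} if $\|G_mx\|\le C\|x\|$ for some constant $C$ and all $x$ and $m$. By a theorem of P. Wojtaszczyk \cite{Wo}, this happens exactly when $G_mx\to x$ for every $x$.

A divergent expansion can often be recovered by averaging, as in Fej\'er's theorem. With this in mind, M. Berasategui, P. M. Bern\'a, S. J. Dilworth and D. Kutzarova \cite{BBDK} considered the means
\[
\Ces_nx=\frac1n\sum_{k=1}^nG_kx,\qquad V_nx=2\Ces_{2n}x-\Ces_nx .
\]
They called a basis \emph{Ces\`aro quasi-greedy} (CQG), respectively \emph{de la Vall\'ee-Poussin quasi-greedy} (VPQG), if these means are uniformly bounded, and showed that this is equivalent to their convergence. They proved that such a basis is quasi-greedy if it is democratic, or if it has a subsequence with a $c_0$ spreading model \cite[Proposition 6.2, Lemma 6.4]{BBDK}. They asked whether every CQG or VPQG basis is quasi-greedy (Question 1), and whether this holds at least when the Ces\`aro constant is $1$ (Question 2).

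We answer both questions in the affirmative. Theorem~\ref{thm:cesaro} shows that a $K$-CQG basis of a Banach space is $CK^3$-quasi-greedy, with $C$ an absolute constant. We then consider an arbitrary regular method $T_nx=\sum_kt_{n,k}G_kx$ with $t_{n,k}\ge0$. Our main result, Theorem~\ref{thm:main}, states that $T$-summability of the greedy sums implies quasi-greediness for all bases if and only if
\begin{equation}\label{eq:gaps}
\liminf_{m\to\infty}\ \sup_{n}\sum_{k=m}^{\lambda m-1}t_{n,k}>0\qquad\text{for some integer }\lambda\ge2 .
\end{equation}
Thus the Ces\`aro methods of every positive order, and the methods of Abel and Borel, give no new bases, whereas the logarithmic means do.

The closest earlier result concerns the case $T_n=G_{d_n}$, introduced by T. Oikhberg \cite{O}. There \eqref{eq:gaps} says that the quotients $d_{n+1}/d_n$ are bounded. Its necessity is \cite[Proposition 3.1]{O}. Its sufficiency was proved by Berasategui and Bern\'a, first for Schauder bases \cite{BB1} and then for Markushevich bases \cite{BB2}. We take from \cite{BB2} the idea of reusing the largest coordinates at a lower height, and of distinguishing according to whether the coefficients drop by a large factor. Inserting extra coordinates at the threshold is also the idea of \cite[Lemma 6.4]{BBDK}. The difficulty in our setting is that no greedy projection is known to be bounded at the outset. In the general case, the method does not even provide a bounded smooth cutoff.

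Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:cesaro} treats CQG and VPQG bases by a direct argument, which is also valid in quasi-Banach spaces. Section~\ref{sec:tech} contains the estimates needed for general methods, and Section~\ref{sec:char} contains the characterization. In Section~\ref{sec:ex} we give two examples that limit possible improvements of the results of Section~\ref{sec:cesaro}, and in Section~\ref{sec:open} we list what remains open.

\section{Main definitions and notation}\label{sec:def}

Throughout, $\XX$ is a Banach space over $\FF=\mathbb R$ or $\mathbb C$. In Section~\ref{sec:cesaro} and Proposition~\ref{prop:pexample} we also allow $p$-Banach spaces, $0<p\le1$, in which $\|x+y\|^p\le\|x\|^p+\|y\|^p$. A \emph{basis} is a sequence $\XB=(e_i)_{i\in\NN}$ whose linear span $\XX_0$ is dense, and which has biorthogonal functionals $(e_i^*)$ such that
\[
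\alpha_1:=\sup_i\|e_i\|<\infty,\qquad \alpha_2:=\sup_i\|e_i^*\|<\infty .
\]
We put $\alpha_3:=\sup_i\|e_i\|\|e_i^*\|$, $x(i):=e_i^*(x)$ and $\|x\|_\infty:=\sup_i|x(i)|$.

\subsection{Projections and indicator sums}
For a finite set $B$ and scalars $\varepsilon=(\varepsilon_i)$ of modulus one, let
\[
P_Bx:=\sum_{i\in B}x(i)e_i,\qquad \Ind_{\varepsilon,B}:=\sum_{i\in B}\varepsilon_ie_i,\qquad
\Gamma(B):=\max_{|c_i|\le1}\Big\|\sum_{i\in B}c_ie_i\Big\| .
\]
We write $\varepsilon(x):=(\sgn x(i))_i$, with $\sgn 0=1$. Expanding in base $2$ the positive and negative parts of the real and imaginary parts of $c_i/\varepsilon_i$, we get, for every $\varepsilon$,
\begin{equation}\label{eq:gamma}
\Gamma(B)^p\le\frac{4}{2^p-1}\max_{E\subset B}\|\Ind_{\varepsilon,E}\|^p .
\end{equation}

\subsection{The TGA}
A finite set $A$ is \emph{greedy} for $x$ if $|x(i)|\ge|x(l)|$ whenever $i\in A$ and $l\notin A$. A \emph{greedy ordering} for $x$ is an injection $\pi:\NN\to\NN$ such that $\{\pi(1),\dots,\pi(m)\}$ is greedy for every $m$. We call $j$ the \emph{rank} of $\pi(j)$. Given $\pi$ and a scalar sequence $c$, we set
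\[
G_mx:=\sum_{j\le m}x(\pi(j))e_{\pi(j)}\quad(x\in\XX),\qquad
M_cx:=\sum_jc(j)x(\pi(j))e_{\pi(j)}\quad(x\in\XX_0),
\]
with $G_m=0$ for $m\le0$. The ordering is omitted from the notation. Unless we specify one, our inequalities are meant for all greedy orderings.

The basis is \emph{$C$-quasi-greedy} if $\|P_Ax\|\le C\|x\|$ whenever $A$ is greedy for $x$. It is enough to check this for $x\in\XX_0$. Indeed, if $x'\in\XX_0$ and $\|x-x'\|\le\epsilon$, then $A$ is greedy for $x'+2\alpha_2\epsilon\Ind_{\varepsilon(x'),A}$, and we may let $\epsilon\to0$. We may also assume that $\min_{i\in A}|x(i)|>0$, since otherwise $P_Ax=x$.

\subsection{Summability methods}
\begin{defi}
A \emph{positive method} is a matrix $T=(t_{n,k})_{n,k\in\NN}$ with $t_{n,k}\ge0$, $\sum_kt_{n,k}=1$ for every $n$, and $\lim_nt_{n,k}=0$ for every $k$. We say that $T$ has \emph{bounded gaps} if \eqref{eq:gaps} holds.
\end{defi}

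Every nonnegative regular matrix takes this form after we discard finitely many rows and normalize the others. We put
\[
T_nx:=\sum_kt_{n,k}G_kx,\qquad b_n(j):=\sum_{k\ge j}t_{n,k}.
\]
Each $b_n$ decreases from $1$ to $0$, and $T_nx=M_{b_n}x$ for $x\in\XX_0$. The sum in \eqref{eq:gaps} equals $b_n(m)-b_n(\lambda m)$.

\begin{defi}
A basis is \emph{$T$-quasi-greedy with constant $K$} if $\|T_nx\|\le K\|x\|$ for all $x\in\XX_0$ and $n\in\NN$. When $T_n=\Ces_n$ or $T_n=V_n$, we say that it is $K$-CQG or $K$-VPQG, respectively.
\end{defi}

Necessarily $K\ge1$. In \cite{BBDK} the inequality is required for all $x\in\XX$, so the bases considered there satisfy our definition.

\section{CQG bases, VPQG bases, and quasi-greediness}\label{sec:cesaro}

In this section $\XX$ is a $p$-Banach space, and the constants implicit in $\lesssim$ depend only on $p$. For $n\ge0$ and $h\ge1$, let
\[
W_{n,h}x:=\frac1h\sum_{k=n-h+1}^nG_kx=M_wx,\qquad w(j)=\min\Big\{1,\frac{(n+1-j)_+}{h}\Big\}.
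\]
Note that $0\le w\le\chi_{[1,n]}$, and that $w(j)\neq\chi_{[1,n]}(j)$ for at most $h-1$ values of $j$. If $n>h$, then $hW_{n,h}=n\Ces_n-(n-h)\Ces_{n-h}$, and if $1\le n\le h$, then $hW_{n,h}=n\Ces_n$. Hence every $K$-CQG basis satisfies
\begin{equation}\label{eq:W}
\|W_{n,h}x\|\le2^{1/p}K\frac nh\|x\|\qquad\forall x\in\XX_0 .
\end{equation}

We first handle greedy sets in which at least half of the coefficients lie exactly at the threshold.

\begin{lemma}\label{lem:flat}
Let $\XB$ be $K$-CQG, let $A$ be greedy for $z\in\XX_0$, and let $\tau:=\min_{i\in A}|z(i)|>0$. Suppose that $|z(i)|=\tau$ on a set $D\subset A$ with $|D|\ge|A|/2$. Then
\[
\|P_Az\|+\tau\Gamma(D)\lesssim K\|z\| .
\]
\end{lemma}

\begin{proof}
Let $m:=|A|$ and $d:=|D|$. If $d=1$, then $m\le2$, and the claim follows from \eqref{eq:W} because $G_n=W_{n,1}$. So assume $d\ge2$, and put $h:=\lceil d/2\rceil\ge m/4$.

Let $E,F\subset D$ be disjoint, with $|F|=h$. Choose a greedy ordering that lists first $A\setminus D$, then $E$, and then $F$. Reversing the order within $F$ gives a second greedy ordering. Let $n:=m-d+|E|+h\le m$. Adding the vectors $W_{n,h}z$ given by these two orderings and using \eqref{eq:W}, we obtain
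\begin{equation}\label{eq:reverse}
\big\|2P_{A\setminus D}z+2P_Ez+(1+h^{-1})P_Fz\big\|\lesssim K\|z\| .
\end{equation}
Comparing with the case $E=\emptyset$, we get $\|P_Ez\|\lesssim K\|z\|$ for every $E\subset D$ with $|E|\le\lfloor d/2\rfloor$. Every subset of $D$ is a disjoint union of at most three such sets, so the same estimate holds for all $E\subset D$. Now \eqref{eq:gamma} bounds $\tau\Gamma(D)$, and \eqref{eq:reverse} bounds $P_{A\setminus D}z$, hence also $P_Az$.
\end{proof}

The next lemma brings an arbitrary vector close to this situation. It is a smoothed version of the truncation operator of \cite{DKK}.

\begin{lemma}\label{lem:flatten}
Let $\XB$ be $K$-CQG, let $A$ be greedy for $x\in\XX_0$, let $\tau:=\min_{i\in A}|x(i)|>0$, and let $0<\eta\le1/2$. There are $y\in\XX_0$ and $D\subset A$ with $|D|\ge|A|/2$ such that
\begin{enumerate}[\rm (i)]
\item $y(i)=x(i)$ for $i\notin A$, and $|y(i)|\ge\tau$ for $i\in A$;
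\item $|y(i)|\le(1+\eta)\tau$ for $i\in D$;
\item $\|x-y\|\lesssim K\eta^{-1/p}\|x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m:=|A|$ and $q:=(1+\eta)^{-1}$, and fix a greedy ordering that begins with $A$. For $r\in\NN$, set
\begin{align*}
n_r&:=|\{i:|x(i)|\ge q^{-r}\tau\}|, & \Delta_r&:=q^{r-1}-q^r,\\
\theta_r&:=\tfrac12(1-\sqrt q)\,q^{(r-1)/2}, & h_r&:=\lceil\theta_rm\rceil .
\end{align*}
Then $n_r<m$, $n_r=0$ for large $r$, and $\sum_r\theta_r=1/2$. Define
\[
y:=x-\sum_r\Delta_rW_{n_r,h_r}x,\qquad y':=x-\sum_r\Delta_rG_{n_r}x .
\]
Both vectors agree with $x$ outside $A$. If $i\in A$ and $q^{-s}\tau\le|x(i)|<q^{-s-1}\tau$ with $s\ge 0$ an integer, then $y'(i)=q^sx(i)$. Hence $\tau\le|y'(i)|<(1+\eta)\tau$ on $A$.

By the properties of $w$ noted above, $|y(i)|\ge|y'(i)|$ on $A$, and $y(i)=y'(i)$ for all but at most $\sum_r(h_r-1)\le m/2$ indices. This gives (i) and (ii). Finally, $\Delta_rn_r/h_r\le\Delta_r/\theta_r\le4q^{(r-1)/2}$, so \eqref{eq:W} yields
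\[
\|x-y\|^p\le\frac{2(4K)^p}{1-q^{p/2}}\|x\|^p\lesssim\frac{K^p}{\eta}\|x\|^p . \qedhere
\]
\end{proof}

\begin{thm}\label{thm:cesaro}
Every $K$-CQG basis of a $p$-Banach space is $C_pK^{2+1/p}$-quasi-greedy, where $C_p$ depends only on $p$.
\end{thm}

\begin{proof}
Let $c\ge1$ be the constant in Lemma~\ref{lem:flat}, and put $\eta:=2^{-1/p}(cK)^{-1}$. Given $x$, $A$ and $\tau$ as in Lemma~\ref{lem:flatten}, take the corresponding $y$ and $D$. Let $z$ be obtained from $y$ by replacing $y(i)$ with $\tau\sgn y(i)$ for each $i\in D$. Then $A$ is greedy for $z$, and $\|y-z\|\le\eta\tau\Gamma(D)$. By Lemma~\ref{lem:flat}, the number $R:=\|P_Az\|+\tau\Gamma(D)$ satisfies
\[
R^p\le(cK)^p\big(\|y\|^p+\eta^pR^p\big)=(cK)^p\|y\|^p+\tfrac12R^p .
\]
Hence $R\lesssim K\|y\|\lesssim K^{2+1/p}\|x\|$. Since $P_Ax=(x-y)+(y-z)+P_Az$, the theorem follows.
\end{proof}

Clearly, every CQG basis is VPQG. The converse also holds.

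\begin{lemma}\label{lem:VP}
Every $K$-VPQG basis of a $p$-Banach space is $K'$-CQG with $K'\lesssim\alpha_3K$.
\end{lemma}

\begin{proof}
Fix $x\in\XX_0$ and a greedy ordering $\pi$. For $s\ge0$, give $x_s:=x-G_sx$ the greedy ordering $\pi(s+\cdot)$. With $\Sigma_n:=\sum_{k\le n}G_k$, we have
\[
\Sigma_{2n}x_s=\Sigma_nx_s+nV_nx_s,\qquad \Sigma_{2n+1}x_s=\Sigma_{2n}x_{s+1}+(2n+1)G_1x_s .
\]
Starting from $\Sigma_Nx=N\Ces_Nx$, apply these identities to halve the index repeatedly. Step $r\ge0$ produces at most one term $nV_nx_s$ and at most one term $nG_1x_s$, in each case with $n\le2^{-r}N$ and $s\le r+1$. Since $\|x_s\|^p\le(1+s\alpha_3^p)\|x\|^p$ and $\|G_1x_s\|\le\alpha_3\|x\|$,
\[
\|\Ces_Nx\|^p\le\sum_{r\ge0}2^{-rp}\Big(K^p\big(1+(r+1)\alpha_3^p\big)+\alpha_3^p\Big)\|x\|^p\lesssim(\alpha_3K)^p\|x\|^p . \qedhere
\]
\end{proof}

In a Banach space, a quasi-greedy basis is CQG by convexity. We thus obtain the answers to the two questions of \cite{BBDK}.

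\begin{cor}\label{cor:answer}
Let $\XB$ be a basis of a Banach space. The following are equivalent:
\begin{itemize}
\item $\XB$ is quasi-greedy.
\item $\XB$ is Ces\`aro quasi-greedy.
\item $\XB$ is de la Vall\'ee-Poussin quasi-greedy.
\end{itemize}
Moreover, there is an absolute constant $C$ such that every $K$-CQG basis of a Banach space is $CK^3$-quasi-greedy. In particular, every $1$-CQG basis is $C$-quasi-greedy.
\end{cor}

\section{Some technical results}\label{sec:tech}

In this section $\XX$ is a Banach space, $T$ is a positive method with bounded gaps, and $\XB$ is $T$-quasi-greedy with constant $K$. We fix integers $\lambda\ge2$, $m_0\ge1$ and a number $\delta>0$ with the following property:
\begin{equation}\label{eq:drop}
\text{for each $k\ge m_0$ there is $b\in\{b_n:n\in\NN\}$ with } b(k)-b(\lambda k)\ge\delta .
\end{equation}
All constants depend only on $K,\lambda,m_0,\delta,\alpha_3$ and on the parameters displayed. For $x\in\XX_0$ and $\tau>0$, let
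\[
\|x\|_*:=\max\{\|P_Ax\|:A\text{ greedy for }x\},\qquad \Lambda(x,\tau):=\{i:|x(i)|\ge\tau\}.
\]
Note that $\|x\|\le\|x\|_*<\infty$. Our aim is to prove an estimate $\|x\|_*\le C\|x\|+\frac12\|x\|_*$, so small multiples of $\|x\|_*$ are acceptable errors.

First we show that $\XB$ is nearly unconditional. The averaging over orderings follows \cite[Lemma 4.3]{BBDK}. The last step is the passage from quasi-greediness for largest coefficients to near unconditionality, due to Albiac, Ansorena and Berasategui \cite[Theorem 2.6]{AAB}; we include it to keep track of the constants.

\begin{lemma}\label{lem:NU}
For each $L\ge1$ there is $\Phi(L)$ such that $\tau\Gamma(\Lambda(x,\tau))\le\Phi(L)\|x\|$ whenever $x\in\XX_0$, $\tau>0$ and $\|x\|_\infty\le L\tau$.
\end{lemma}

\begin{proof}
Suppose first that $\|x\|_\infty\le1$, and that $|x(i)|=1$ on a set $B$. We claim that
\begin{equation}\label{eq:swap}
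\|P_{E_1}x-P_{E_2}x\|\le K_1\|x\|,\qquad K_1:=\max\{2\lambda m_0\alpha_3,\,4\lambda K/\delta\},
\end{equation}
for all disjoint sets $E_1,E_2\subset B$ of the same cardinality $j$. This is clear if $j<\lambda m_0$. Otherwise, take $b$ as in \eqref{eq:drop} for $k:=\lfloor j/\lambda\rfloor$. Let $\beta_1$ and $\beta_2$ be the averages of $b$ over $\{1,\dots,j\}$ and $\{j+1,\dots,2j\}$. As $b$ is nonincreasing,
\[
\beta_1-\beta_2\ge\frac kj\big(b(k)-b(j)\big)\ge\frac{\delta}{2\lambda}.
\]
Average $M_bx$ over the greedy orderings that list $E_1$ in any order, then $E_2$ in any order, and then the remaining indices in a fixed order. The result has the form $\beta_1P_{E_1}x+\beta_2P_{E_2}x+u$, and its norm is at most $K\|x\|$. Exchanging $E_1$ and $E_2$ does not change $u$, so subtraction gives \eqref{eq:swap}.

Applying \eqref{eq:swap} again, now to the vector $P_{E_1}x-P_{E_2}x$, we get $\|P_{E_1\cup E_2}x\|\le K_1^2\|x\|$. Hence $\|P_Ex\|\le(K_1^2+\alpha_3)\|x\|$ for all $E\subset B$, and by \eqref{eq:gamma},
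\begin{equation}\label{eq:QGLC}
\Gamma(B)\le K_2\|x\|,\qquad K_2:=4(K_1^2+\alpha_3).
\end{equation}

Now put $q:=1-(2K_2)^{-1}$. Let $\|x\|_\infty\le\sigma$ and $B:=\{i:|x(i)|>q\sigma\}$. Raising the moduli of the coefficients on $B$ to $\sigma$ changes $x$ by at most $(1-q)\sigma\Gamma(B)$ in norm. So \eqref{eq:QGLC} gives $\sigma\Gamma(B)\le K_2\|x\|+\frac12\sigma\Gamma(B)$, whence
\[
\sigma\Gamma(B)\le2K_2\|x\|,\qquad\|x-P_Bx\|\le(1+2K_2)\|x\|,\qquad\|x-P_Bx\|_\infty\le q\sigma .
\]
Starting with $\sigma=L\tau$, repeat this step as long as $\sigma\ge\tau$. The number of steps depends only on $L$ and $q$, and the sets removed cover $\Lambda(x,\tau)$. Adding the estimates completes the proof.
\end{proof}

The next lemma allows us to modify a vector several times while keeping control of $\|\cdot\|_*$.

\begin{lemma}\label{lem:star}
There is $K_3\ge1$ such that, for all $x,y\in\XX_0$ and $\tau>0$,
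\begin{enumerate}[\rm (i)]
\item $\tau\Gamma(\Lambda(x,\tau))\le K_3\|x\|_*$;
\item $\|x+y\|_*\le K_3(\|x\|_*+\|y\|_*)$;
\item $\|M_fx\|_*\le\|x\|_*$ if $f$ is nonincreasing, eventually zero, and $f(1)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r\ge0$, let $B_r:=\Lambda(x,2^r\tau)\setminus\Lambda(x,2^{r+1}\tau)$. Then $\|P_{B_r}x\|\le2\|x\|_*$. Lemma~\ref{lem:NU}, applied to $P_{B_r}x$, gives $2^r\tau\Gamma(B_r)\le2\Phi(2)\|x\|_*$. Summing over $r$ yields (i) with constant $4\Phi(2)$.

(ii) Let $A$ be greedy for $x+y$. We may assume that $\tau:=\min_{i\in A}|(x+y)(i)|>0$. Put $A_x:=\Lambda(x,\tau/2)$ and $A_y:=\Lambda(y,\tau/2)$, so that $A\subset A_x\cup A_y$. The vector
\[
P_A(x+y)-P_{A_x}x-P_{A_y}y=(x-P_{A_x}x)+(y-P_{A_y}y)-\big(x+y-P_A(x+y)\big)
\]
is supported in $A_x\cup A_y$, and its coefficients have modulus at most $2\tau$. So its norm is at most $2\tau(\Gamma(A_x)+\Gamma(A_y))$, and (ii) follows from (i).

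(iii) It suffices to consider a greedy set $A$ for $M_fx$ contained in $\supp(M_fx)$. If $i\in A$ and $|x(l)|>|x(i)|$, then $l$ precedes $i$ in the ordering, so $|(M_fx)(l)|>|(M_fx)(i)|$ and $l\in A$. Thus $A$ is greedy for $x$. Now $P_AM_fx$ is a convex combination of the vectors $P_AG_kx$, and the intersection of two greedy sets for $x$ is greedy for $x$.
\end{proof}

The multipliers $b_n$ may decay over arbitrarily many scales. Taking polynomials in them, we obtain cutoffs confined to one scale, at the price of a small error.

\begin{lemma}\label{lem:cutoff}
There are nonincreasing functions $f_k:\NN\to[0,1]$, $k\ge m_0$, with $f_k(j)=1$ for $j\le k$ and $f_k(j)=0$ for $j\ge\lambda k$, that have the following property. For each $\epsilon>0$ there is $C(\epsilon)$ such that
\[
\|M_{f_k}x\|\le C(\epsilon)\|x\|+\epsilon\|x\|_*\qquad\forall x\in\XX_0,\ \forall k\ge m_0 .
\]
\end{lemma}

\begin{proof}
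Fix a nondecreasing $C^1$ function $\varphi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\delta,\infty)$. Given $k$, take $b$ as in \eqref{eq:drop}, put $\beta:=b(\lambda k)$, and define $f_k(j):=\varphi(b(j)-\beta)$.

Since $b$ is nonnegative and nonincreasing, a greedy ordering for $x$ is also a greedy ordering for each $M_{b^r}x$. By induction $\|M_{b^r}x\|\le K^r\|x\|$, and so $\|M_{(b-\beta)^r}x\|\le(K+1)^r\|x\|$.

Choose a polynomial $P(t)=\sum_rp_rt^r$ such that $|\varphi-P|\le\epsilon/2$ and $|\varphi'-P'|\le\epsilon/2$ on $[-1,1]$. It does not depend on $k$. With $g:=P(b-\beta)$, we have
\[
\|M_gx\|\le C(\epsilon)\|x\|,\qquad C(\epsilon):=\sum_r|p_r|(K+1)^r .
\]
The sequence $h:=f_k-g$ satisfies $\sup_j|h(j)|\le\epsilon/2$ and $\sum_j|h(j)-h(j+1)|\le\epsilon/2$. For $N\ge|\supp x|$, summation by parts gives
\[
\|M_hx\|=\Big\|\sum_{j<N}\big(h(j)-h(j+1)\big)G_jx+h(N)G_Nx\Big\|\le\epsilon\|x\|_* . \qedhere
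\]
\end{proof}

We now come to the central estimate. The proof lowers the largest coefficients to the threshold, $k$ at a time, without changing the greedy set.

\begin{lemma}\label{lem:induction}
For each integer $r\ge0$ and each $\epsilon>0$ there is $C(r,\epsilon)$ such that
\[
\|P_Ax\|\le C(r,\epsilon)\|x\|+\epsilon\|x\|_*
\]
whenever $x\in\XX_0$, $\tau>0$, $k\ge m_0$ and the finite set $A$ satisfy the following conditions:
\begin{enumerate}[\rm 1)]
\item $|A|\ge\lambda^3k$;
\item $|x(i)|\ge\tau$ for $i\in A$, and $|x(i)|\le\tau$ for $i\notin A$;
\item $|x(i)|>\tau$ for at most $rk$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a greedy ordering $\pi$ that begins with $A$. Let $s:=\lambda k$ and $a:=|x(\pi(s))|$.

Suppose first that $a\le L\tau$ for some $L\ge1$. Let $B$ be the set of indices with rank in $(\lambda s,|A|]$, and let $z:=x-M_{f_s}x$. Then $\|z\|_\infty\le L\tau$ and $z$ agrees with $x$ on $B$. By Lemma~\ref{lem:NU}, $\tau\Gamma(B)\le\Phi(L)\|z\|$. Since $\lambda^2s\le|A|$, the vector $P_Ax-M_{f_{\lambda s}}x$ is supported in $B$, and its coefficients have modulus at most $L\tau$. Hence
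\[
\|P_Ax\|\le\|M_{f_{\lambda s}}x\|+L\Phi(L)\|x-M_{f_s}x\| .
\]
Applying Lemma~\ref{lem:cutoff} with $\epsilon/(1+L\Phi(L))$, we find $C'(L,\epsilon)$ such that
\begin{equation}\label{eq:flatcase}
a\le L\tau\quad\Longrightarrow\quad\|P_Ax\|\le C'(L,\epsilon)\|x\|+\epsilon\|x\|_* .
\end{equation}

We proceed by induction on $r$. If $r=0$, then \eqref{eq:flatcase} applies with $L=1$. Let $r\ge1$ and $\epsilon>0$, and choose, in this order,
\[
\epsilon_1:=\frac{\epsilon}{9K_3^2},\qquad K_4:=C(r-1,\epsilon_1),\qquad
\epsilon_2:=\frac{\epsilon}{3(K_4+1)},\qquad L:=\max\Big\{1,\frac{K_3}{\epsilon_2}\Big\}.
\]
By \eqref{eq:flatcase}, we may assume that $a>L\tau$. Let $S:=\{\pi(1),\dots,\pi(s)\}\subset A$, and put
\[
u:=\tau\Ind_{\varepsilon(x),S},\qquad y:=x-M_{f_k}x+u .
\]
As $S\subset\Lambda(x,L\tau)$, Lemma~\ref{lem:star}(i) gives
\[
\|u\|\le\|u\|_*\le\tau\Gamma(S)\le\frac{K_3}{L}\|x\|_*\le\epsilon_2\|x\|_* .
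\]
In particular $\|u\|_*\le K_3\|x\|_*$, so parts (ii) and (iii) of that lemma give $\|y\|_*\le3K_3^2\|x\|_*$.

The vector $y$ agrees with $x$ outside $S$, and for $j\le s$,
\[
|y(\pi(j))|=(1-f_k(j))\,|x(\pi(j))|+\tau .
\]
Thus $y$ satisfies 2). All coefficients of $x$ on $S$ exceed $\tau$ in modulus, whereas $|y(\pi(j))|=\tau$ for $j\le k$. Hence $y$ satisfies 3) with $r-1$ in place of $r$. Since $P_Ax=P_Ay+M_{f_k}x-u$, the inductive hypothesis and Lemma~\ref{lem:cutoff} give
\begin{align*}
\|P_Ax\|&\le K_4\|y\|+\epsilon_1\|y\|_*+\|M_{f_k}x\|+\|u\|\\
&\le K_4\|x\|+(K_4+1)\big(\|M_{f_k}x\|+\|u\|\big)+\tfrac{\epsilon}{3}\|x\|_*\\
&\le\big(K_4+(K_4+1)C(\epsilon_2)\big)\|x\|+\epsilon\|x\|_* . \qedhere
\end{align*}
\end{proof}

\section{Characterization of the methods that entail quasi-greediness}\label{sec:char}

We begin with the sufficiency of \eqref{eq:gaps}.

\begin{proposition}\label{prop:suff}
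Let $T$ be a positive method with bounded gaps. Every $T$-quasi-greedy basis of a Banach space is quasi-greedy, with a constant that depends only on $T$, on $\alpha_3$, and on its $T$-quasi-greedy constant.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:tech}. Let $A$ be greedy for $x\in\XX_0$, with $\tau:=\min_{i\in A}|x(i)|>0$. If $|A|<\lambda^3m_0$, then $\|P_Ax\|\le\lambda^3m_0\alpha_3\|x\|$. Otherwise, put $k:=\lfloor|A|/\lambda^3\rfloor\ge m_0$. Then $|A|\le2\lambda^3k$, so Lemma~\ref{lem:induction} applies with $r=2\lambda^3$ and $\epsilon=1/2$. Taking the maximum over all greedy sets, we get $\|x\|_*\le C\|x\|+\frac12\|x\|_*$ for a constant $C$. Since $\|x\|_*$ is finite, $\|x\|_*\le2C\|x\|$.
\end{proof}

To pass from summability to uniform bounds, we need a uniform boundedness principle. For the Ces\`aro and de la Vall\'ee-Poussin means this is \cite[Lemma 3.1]{BBDK}. For general methods we use a gliding hump argument, as Wojtaszczyk did for the TGA in \cite{Wo}.

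\begin{lemma}\label{lem:UBP}
Let $T$ be a positive method and $\XB$ a basis of a Banach space $\XX$. Suppose that each $x\in\XX$ has a greedy ordering for which all the series $T_nx$ converge and $\sup_n\|T_nx\|<\infty$. Then $\XB$ is $T$-quasi-greedy.
\end{lemma}

\begin{proof}
For a finite set $F$, let $\kappa_n(F)$ be the supremum of $\|T_nx\|/\|x\|$ over the nonzero $x\in\XX_0$ that vanish on $F$, and their greedy orderings. Put $\kappa_n:=\kappa_n(\emptyset)$. By a small perturbation, it suffices to consider vectors whose nonzero coefficients have distinct moduli.

Deleting the indices of $F$ from a greedy ordering for $x$ gives one for $x-P_Fx$, and lowers each remaining rank by at most $N:=|F|$. As $\sum_j\big(b_n(\max\{1,j-N\})-b_n(j)\big)\le N$, we have $\|T_nx-T_n(x-P_Fx)\|\le2N\alpha_3\|x\|$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_n\le2N\alpha_3+(1+N\alpha_3)\kappa_n(F).
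\end{equation}

Suppose that $\sup_n\kappa_n=\infty$. We will choose disjointly supported nonzero vectors $x_l\in\XX_0$, each with nonzero coefficients of distinct moduli. Put $s_l:=x_1+\dots+x_l$ and $N_l:=|\supp s_l|$, with $N_0=0$. We take each $x_l$ so small that $(1+N_{l-1}\alpha_3)\|x_l\|\le2^{-l}$, and that its coefficients are smaller in modulus than the nonzero coefficients of $s_{l-1}$. Then $x:=\sum_lx_l$ has a unique greedy ordering, and
\[
\sum_{k\le N_l}t_{n,k}G_kx=\sum_{i\le l}M_{b_n(N_{i-1}+\cdot)}x_i-b_n(N_l+1)s_l .
\]
The last term tends to $0$ as $l\to\infty$, and $\|M_{b_n(N_{i-1}+\cdot)}x_i-T_nx_i\|\le N_{i-1}\alpha_3\|x_i\|\le2^{-i}$. So the hypothesis implies that
\begin{equation}\label{eq:hump}
\sum_lT_nx_l\ \text{ converges for each }n,\qquad\sup_n\Big\|\sum_lT_nx_l\Big\|<\infty .
\end{equation}

If $\kappa_n=\infty$ for some $n$, then by \eqref{eq:kappa} we can also arrange that $\|T_nx_l\|\ge1$ for all $l$. This contradicts \eqref{eq:hump}. If all the $\kappa_n$ are finite, then by \eqref{eq:kappa} we can choose $x_l$ and $n_l$ so that, in addition,
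\[
\|T_{n_l}x_l\|\ge l+\sum_{i<l}\|x_i\|_*,\qquad\kappa_{n_i}\|x_l\|\le2^{-l}\quad\forall i<l .
\]
Since $\|T_nx_i\|\le\|x_i\|_*$ by convexity, we get $\|\sum_iT_{n_l}x_i\|\ge l-1$, which again contradicts \eqref{eq:hump}.
\end{proof}

For the necessity of \eqref{eq:gaps}, we use rescaled blocks of Babenko's basis. His theorem \cite{Ba} states, in particular, that the Fourier partial sum operators are uniformly bounded on $L_2([-\frac12,\frac12],|\theta|^{-1/2}d\theta)$.

\begin{proposition}\label{prop:hilbert}
Let $T$ be a positive method that does not have bounded gaps. There is a seminormalized Schauder basis of a Hilbert space that is not quasi-greedy, although $T_nx\to x$ for every $x$ and every greedy ordering.
\end{proposition}

\begin{proof}
For each $r\in\NN$, choose $m_r$ such that $b_n(m_r)-b_n(256^rm_r)\le4^{-r}$ for all $n$. Put $w_r:=4^rm_r$ and $N_r:=16^rm_r$, and split $\NN$ into consecutive intervals $I_r$ with $|I_r|=N_r$. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the $\ell_1$ and $\ell_2$ norms. For a scalar sequence $x$, define
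\[
\nu_r(x)^2:=w_r^{-1/2}\int_{-1/2}^{1/2}\Big|\sum_{l\in I_r}x(l)e^{2\pi\mathrm il\theta}\Big|^2\frac{d\theta}{|\theta|^{1/2}},\qquad
\|x\|^2:=\|x\|_2^2+\sum_r\nu_r(x)^2 .
\]
The sequences of finite norm form a Hilbert space $\XX$. The unit vectors satisfy $1\le\|e_l\|\le2$, and they form a Schauder basis by Babenko's theorem.

For $|\theta|\le(6N_r)^{-1}$ we have $|\sum_{l\in I_r}e^{2\pi\mathrm il\theta}|\ge N_r/2$. Hence $\|\sum_{l\in I_r}e_l\|^2\ge2^rN_r/\sqrt6$. By the parallelogram law, there are signs $\varepsilon_l=\pm1$ with $\|\Ind_{\varepsilon,I_r}\|^2\le4N_r$. Since $\sum_{l\in I_r}e_l$ is the difference of two greedy sums of $\Ind_{\varepsilon,I_r}$, the basis is not quasi-greedy.

To prove summability, note first that splitting the integral at $|\theta|=1/w_r$ gives
\begin{equation}\label{eq:nu}
\nu_r(y)\le2w_r^{-1/2}\|P_{I_r}y\|_1+\|P_{I_r}y\|_2
\end{equation}
for every sequence $y$. Fix $x\in\XX$ and a greedy ordering $\pi$, and define $M_cx$ coordinatewise. Let $\mathcal M$ be the set of nonincreasing functions $c:\NN\to[0,1]$ with $c(m_r)-c(256^rm_r)\le4^{-r}$ for all $r$. Given $c\in\mathcal M$ and $r$, put $y:=M_cx-c(m_r)x$. We treat separately the ranks below $m_r$, those in $[m_r,256^rm_r]$, and the larger ones. The Cauchy--Schwarz inequality and the bound $|x(\pi(j))|\le j^{-1/2}\|x\|_2$ give
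\[
\|P_{I_r}y\|_1\le\Big(\sqrt{m_r}+4^{-r}\sqrt{N_r}+\frac{N_r}{\sqrt{256^rm_r}}\Big)\|x\|_2=3\sqrt{m_r}\,\|x\|_2 .
\]
By \eqref{eq:nu},
\[
\|P_{I_r}M_cx\|\le\nu_r(x)+2\|P_{I_r}x\|_2+6\cdot2^{-r}\|x\|_2 .
\]
The right-hand side is square summable in $r$ and independent of $c$. By dominated convergence, $c\mapsto M_cx$ maps pointwise convergent sequences in $\mathcal M$ to norm convergent sequences in $\XX$.

The partial sum $\sum_{k\le N}t_{n,k}G_kx$ corresponds to $c=(b_n-b_n(N+1))_+\in\mathcal M$. So the series $T_nx$ converges to $M_{b_n}x$. Finally, $b_n\to1$ pointwise, so $T_nx\to x$.
\end{proof}

Combining these results, we obtain the characterization.

\begin{thm}\label{thm:main}
Let $T$ be a positive method. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $T$ has bounded gaps.
\item Every $T$-quasi-greedy basis of a Banach space is quasi-greedy.
\item A basis of a Banach space is quasi-greedy whenever each $x$ has a greedy ordering for which the series $T_nx$ converge and $\sup_n\|T_nx\|<\infty$.
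\item A seminormalized Schauder basis of a Hilbert space is quasi-greedy whenever $T_nx\to x$ for every $x$ and every greedy ordering.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) is Proposition~\ref{prop:suff}, and (ii) $\Rightarrow$ (iii) follows from Lemma~\ref{lem:UBP}. The implication (iii) $\Rightarrow$ (iv) is immediate, and (iv) $\Rightarrow$ (i) is Proposition~\ref{prop:hilbert}.
\end{proof}

\begin{cor}\label{cor:classical}
Let $T$ be the Ces\`aro method of any order $\alpha>0$, the Abel method, or the Borel method. A basis of a Banach space is quasi-greedy if and only if the greedy sums of every element are $T$-summable. This fails for the logarithmic method, even for Schauder bases of Hilbert space.
\end{cor}

\begin{proof}
For a quasi-greedy basis, the greedy sums converge \cite{Wo}, so they are summable by every regular method. For the converse, we check \eqref{eq:gaps}. For the Abel and Borel methods, it is enough to use a sequence of values of the parameter.
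\begin{itemize}
\item For the Ces\`aro method, $b_n(j)=\binom{n-j+\alpha}{n-j}\big/\binom{n-1+\alpha}{n-1}$ if $j\le n$, and $b_n(j)=0$ otherwise. Hence $b_{2m}(m)-b_{2m}(3m)\to2^{-\alpha}$.
\item For the Abel method, $b_n(j)=(1-1/n)^{j-1}$. Hence $b_m(m)-b_m(2m)\to e^{-1}-e^{-2}$.
\item For the Borel method, $t_{n,k}=e^{-n}n^{k-1}/(k-1)!$. Chebyshev's inequality gives $b_{2m}(m)-b_{2m}(3m)\to1$.
\end{itemize}
For the logarithmic method, $t_{n,k}=(kH_n)^{-1}$ for $k\le n$, where $H_n=\sum_{k\le n}1/k$. The supremum in \eqref{eq:gaps} is then at most $(1+\log\lambda)/H_m$, which tends to $0$.
\end{proof}

\begin{remark}\label{rem:signed}
Positivity cannot be removed from Theorem~\ref{thm:main}. The regular method $T_n=G_{n!}+G_{n+1}-G_n$ satisfies \eqref{eq:gaps}, as the row $n=m-1$ shows. However, $G_{n+1}x-G_nx\to0$ for every $x$. So the basis that Proposition~\ref{prop:hilbert} provides for the method $(G_{n!})_n$ satisfies $T_nx\to x$ for all $x$, and it is not quasi-greedy.
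\end{remark}

\section{Two examples}\label{sec:ex}

Our first example shows that the exponent $3$ in Corollary~\ref{cor:answer} cannot be replaced by any number below $2$. In particular, the two constants are not comparable.

\begin{proposition}\label{prop:lower}
For each integer $N\ge2$, there is an equivalent norm on $\ell_1$ for which the unit vector basis is $8N$-CQG and has quasi-greedy constant at least $N^2$.
\end{proposition}

\begin{proof}
For $x\in\ell_1$, put $\beta_0:=0$ and $\beta_j:=10^jx(j)$ for $1\le j\le N$. Define
\[
\|x\|:=N|\beta_1|+N^2\max_{1\le j\le N}|\beta_j-\beta_{j-1}-\beta_1|+N10^N\sum_{i>N}|x(i)| .
\]
The vector $x$ supported on $\{1,\dots,N\}$ with $\beta_j=j/N$ has norm $1$, and $\|G_{N-1}x\|\ge N^2$.

Now let $\|x\|\le1$. Then $|\beta_j-j\beta_1|\le j/N^2$ and $|\beta_j-\beta_{j-1}|\le2/N$. Let $\beta_j'$ be the numbers associated with $\Ces_nx$, so that $|\beta_j'|\le|\beta_j|$. We consider two cases.
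\begin{enumerate}[\rm 1)]
\item If $|\beta_1|\le2/N^2$, then $|\beta_j|\le3/N$ for all $j$, so $|\beta_j'-\beta_{j-1}'|\le6/N$.
\item If $|\beta_1|>2/N^2$, then $\frac12j|\beta_1|\le|\beta_j|\le\frac32j|\beta_1|$. It follows that
\[
|x(1)|>\dots>|x(N)|>(N10^N)^{-1}\ge|x(i)|\qquad\forall i>N .
\]
Hence $\beta_j'=(1-(j-1)/n)_+\,\beta_j$. Using $|\beta_{j-1}|\le2(j-1)/N$, we get $|\beta_j'-\beta_{j-1}'|\le4/N$.
\end{enumerate}
In both cases, $\|\Ces_nx\|\le1+N^2(6/N+1/N)\le8N$.
\end{proof}

The second example shows that the converse of Theorem~\ref{thm:cesaro} fails for every $p<1$. Thus, without local convexity, averaging can destroy the uniform boundedness of the greedy sums.

\begin{proposition}\label{prop:pexample}
For each $0<p<1$, there is a $p$-Banach space with a quasi-greedy basis that is neither CQG nor VPQG.
\end{proposition}

\begin{proof}
Fix $N\in\NN$ and put $n:=N2^N$. Split $\{1,\dots,n\}$ into consecutive intervals $A_1,\dots,A_N$ of length $2^N$. Let $u_j:=2^{-j}\sum_{i\in A_j}e_i$ and $s_k:=u_1+\dots+u_k$, with $s_0=0$. On $\FF^n$, define
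\begin{align*}
\|y\|_Y^p&:=\sum_{j=1}^N\max\big\{\|P_{A_j}y\|_\infty,\ 2^{j-N}\|P_{A_j}y\|_1\big\}^p,\\
\|x\|^p&:=\inf\Big\{\|y\|_Y^p+\sum_k|c_k|^p:\ x=y+\sum_{k=1}^Nc_ks_k\Big\}.
\end{align*}
This is a $p$-norm with $\|x\|_\infty\le\|x\|$ and $\|e_i\|=1$. Call the resulting space $\XX_N$.

Let $\|x\|<1$, and write $x=y+z$ with $z=\sum_kc_ks_k$ and $\|y\|_Y^p+\sum_k|c_k|^p\le1$. Note that $|z(i)|\le2^{-j}$ on $A_j$. Let $A$ be greedy for $x$, with $\tau:=\min_{i\in A}|x(i)|>0$. Let $J$ be the number of $j\in\{1,\dots,N\}$ with $2^{-j}>\tau/2$, and put $U:=A_1\cup\dots\cup A_J$. Then $P_Uz=\sum_kc_ks_{\min\{k,J\}}$, so $\|P_Uz\|\le1$. Moreover,
\[
|(P_Ax-P_Uz)(i)|\le2|y(i)|+\tau\chi_U(i)\qquad\forall i .
\]
Indeed, the left-hand side equals $|y(i)|$ on $A\cap U$, and it equals $|z(i)|\le|y(i)|+\tau$ on $U\setminus A$. On $A\setminus U$ we have $|z(i)|\le\tau/2\le|x(i)|/2$, so $|x(i)|\le2|y(i)|$. Since
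\[
\|\tau\chi_U\|_Y^p=\sum_{j\le J}(2^j\tau)^p\le\frac{2^p}{1-2^{-p}},
\]
the unit vector basis of $\XX_N$ is quasi-greedy with a constant that depends only on $p$.

On the other hand, $\|s_N\|\le1$, and the natural order is greedy for $s_N$. Suppose that $\Ces_ns_N=y+\sum_kc_ks_k$. On $A_j$ we have $y(i)=2^{-j}(\gamma_j-i/n)$ for some scalar $\gamma_j$. Pairing $i$ with $i+2^{N-1}$ gives $2^{j-N}\|P_{A_j}y\|_1\ge1/(4N)$. Hence $\|\Ces_ns_N\|\ge N^{1/p-1}/4$.

A greedy set for an element of $(\bigoplus_N\XX_N)_{\ell_p}$ restricts to a greedy set for each component. So the natural basis of this space is quasi-greedy. It is not CQG, and by Lemma~\ref{lem:VP} it is not VPQG either.
\end{proof}

\section{Open questions}\label{sec:open}

Corollary~\ref{cor:answer} and Proposition~\ref{prop:lower} place the worst quasi-greedy constant of a $K$-CQG basis of a Banach space between multiples of $K^2$ and $K^3$. We have not determined its exact growth.

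\medskip\noindent\textbf{Question 1.} What is the infimum of the exponents $\gamma\in[2,3]$ for which every $K$-CQG basis of a Banach space is $O(K^\gamma)$-quasi-greedy?\medskip

Our proof of Theorem~\ref{thm:main} uses convexity, notably in Lemma~\ref{lem:cutoff}. By Remark~\ref{rem:signed}, the statement itself depends on positivity.

\medskip\noindent\textbf{Question 2.} Which positive methods entail quasi-greediness in all quasi-Banach spaces? Which regular matrices with entries of both signs entail it in all Banach spaces?

\end{document}
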